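\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[a4paper,width=14.66cm,top=2.52cm,bottom=2.52cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddc}{dd^c}
\newcommand{\e}{\varepsilon}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title[A pluripolar form of the Hodge conjecture]{Supports of Bott-Chern classes and a pluripolar form of the Hodge conjecture}
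\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hodge conjecture is equivalent to the assertion that rational $(p,p)$-classes of positive degree on projective manifolds are supported on proper analytic subsets. This assertion fails for K\"ahler manifolds, and it fails for real classes. We prove that it holds for all real $(p,p)$-classes on all compact K\"ahler manifolds once analytic subsets are replaced by compact complete pluripolar sets. The representing currents have finite mass. For $2\le p\le \dim X-1$, they approximate any closed $(p,p)$-current of finite mass, with convergence of the masses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main results}
Let $X$ be a connected compact complex manifold of dimension $n$, and let $H^{p,p}_{\BC}(X,\R)$ be its real Bott-Chern cohomology. Bismut, Shen and Wei \cite{BSW} attached to each coherent sheaf a Chern character in these groups and proved a Riemann-Roch-Grothendieck theorem for it. Xu \cite{X25} did the same in the presence of a finite group. We study the converse question: which Bott-Chern classes have representatives of a geometric kind?

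For rational classes on projective manifolds, this is the subject of the Hodge conjecture. By \cite[Corollaire 8.2.8]{De74}, the semisimplicity of polarized Hodge structures and induction on the dimension, the conjecture is equivalent to the validity of the following statement on all projective manifolds.
\begin{quote}
(H) If $p\geq1$, every rational class of type $(p,p)$ contains a closed current supported on a proper analytic subset.
\end{quote}

Statement (H) is false for K\"ahler manifolds \cite{Z77,V02}. It is also false for real classes on projective manifolds. Indeed, the classes of degree $2p$ supported on a proper analytic subset form a rational Hodge substructure with no $(2p,0)$-part. So on a very general hypersurface of dimension $2p$ and large degree, no nonzero primitive class has such a support.

We prove that both failures disappear when analytic sets are replaced by closed polar sets of quasi-plurisubharmonic functions.

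\begin{thm}[See Section \ref{Sec6-2}]\label{ThmA}
Let $(X,\omega)$ be a connected compact K\"ahler manifold. There is an $\omega$-plurisubharmonic function $\psi\not\equiv-\infty$, with $e^\psi$ continuous, such that the compact set $K=\{\psi=-\infty\}$ has the following properties.
\begin{enumerate}
\item The manifold $X\setminus K$ is Stein.
\item For $1\leq p\leq n$, every class in $H^{p,p}_{\BC}(X,\R)$ contains a closed real $(p,p)$-current of order zero whose support lies in $K$.
\end{enumerate}
\end{thm}

The essential case is that of primitive classes with $p\geq 2$. It follows from a statement about individual currents. Let $\M$ denote the mass, and let $\dist$ be the distance dual to the $C^1$-norm; see Section \ref{Sec2-1}.

\begin{thm}[See Theorem \ref{ThmMain}]\label{ThmB}
Let $2\leq p\leq n-1$, let $T$ be a closed real $(p,p)$-current of order zero on a compact K\"ahler manifold, and let $\eta>0$. There is a closed real $(p,p)$-current $T'$ in the class of $T$, supported on a compact complete pluripolar set, such that
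\begin{align}
&\M(T')\leq \M(T)+\eta, && \dist(T,T')\leq\eta.
\end{align}
\end{thm}

\begin{cor}[See Section \ref{Sec6-3}]\label{CorC}
Let $X$ be a connected compact K\"ahler manifold.
\begin{enumerate}
\item If $T$ is strongly positive in Theorem \ref{ThmB}, then $T'=T^+-T^-$, where $T^\pm$ are strongly positive, not necessarily closed, and $\M(T^-)\leq\eta/2$.
\item Let $L$ be a positive Hermitian line bundle on $X$, and let $\gamma\in H^{p,p}_{\BC}(X,\R)$ with $p\geq1$. There is a current of order zero in $\gamma$ with the following property. For every $N$ and all large $k$, there is $s\in H^0(X,L^k)$ with $\max_X|s|=1$ such that the current is supported in $\{|s|\leq e^{-Nk}\}$.
\item Let a finite group $G$ act holomorphically on $X$. There are compact pluripolar sets $K_g$ in the fixed point manifolds $X_g$, with $hK_g=K_{hgh^{-1}}$, which support currents of order zero in all classes of $H^{p,p}_{\BC}(X_g,\C)$, $p\geq1$. This applies in particular to the components of the equivariant Chern character of \cite{X25}.
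\end{enumerate}
\end{cor}

Thus every Hodge class on a projective manifold can be placed, with bounded mass, superexponentially close to an algebraic hypersurface.

These results do not prove the Hodge conjecture. By the examples above, $K$ cannot be analytic in general. We also make no claim that $T'$ can be chosen positive when $T$ is positive.

\subsection{Earlier work}
The formulation of Hodge's problem through supports is discussed by Grothendieck in \cite{Gr69}. Zucker \cite{Z77} showed that subvarieties do not generate the Hodge classes of K\"ahler manifolds. Voisin \cite{V02} showed that Chern classes of coherent sheaves do not generate them either.

Demailly \cite{D82} related the Hodge conjecture to the weak approximation of closed currents by algebraic cycles. Babaee and Huh \cite{BH17} disproved the version for positive currents and effective cycles. Theorem \ref{ThmB} is an approximation theorem of this kind with no condition on the class.

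Closed pluripolar sets which behave like hypersurfaces without being analytic go back to Wermer \cite{We82}. Following Witt Nystr\"om \cite{WN19}, McCleerey \cite{Mc21} studied positive closed $(1,1)$-currents with pluripolar support, and asked whether their classes must lie in the real N\'eron-Severi group. Tosatti \cite{T26} constructed in each K\"ahler class a positive current supported on a closed Lebesgue null set, which is in general not pluripolar. Liu, Ma, Marinescu and Qin \cite{LMMQ} used the vanishing of classes of $H^2(X,\OO_X)$ outside divisors to prove transcendental Morse inequalities.

The results of \cite{WN19,Mc21,T26,LMMQ} concern degree two. Our construction also produces a positive current with compact pluripolar support in each K\"ahler class. Multiplying such a current by closed forms gives only multiples of that K\"ahler class, so it gives no nonzero primitive class. We know of no earlier form of Theorem \ref{ThmA} for primitive classes of higher degree, even on projective manifolds.

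\subsection{The method of proof}
We work with an $\omega$-plurisubharmonic function $\psi$ lying above a smooth function $f$, which we call the floor. Both $\omega+\ddc\psi$ and the given current are supported where $\psi=f$. We lower $f$ to $-\infty$, one coordinate ball at a time.

\textbf{Step 1}: In a ball, the sets $\{\psi-f\geq t\}$ admit rational approximation. This follows the $L^2$ method of Duval and Sibony \cite{DS95}; see also \cite{Gu99}.

\textbf{Step 2}: The Oka-Grauert principle \cite{G57} and the localized Chern character of Baum, Fulton and MacPherson \cite{BFM} then give a local form of the Hodge conjecture. Every odd cohomology class of such a set is a linking class of an algebraic cycle.

\textbf{Step 3}: We move the current onto an algebraic hypersurface in the ball, with an arbitrarily small increase of mass. This uses the Hahn-Banach theorem, in the spirit of \cite{D82}. It requires $p\geq2$, so that two nearby cycles lie on a common hypersurface, inside which they can cancel.

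\textbf{Step 4}: We lower the floor along this hypersurface. The amount of lowering is independent of $\psi$ and of the hypersurface, so the procedure can be repeated indefinitely.

\subsection{The organization of the article}
Section \ref{Sec2} contains the notation and a smoothing lemma. Steps 1 and 2 are carried out in Section \ref{Sec3}, Step 3 in Section \ref{Sec4}, and Step 4 in Section \ref{Sec5}. In Section \ref{Sec6}, we iterate and prove the results stated above.

\section{Preliminaries}\label{Sec2}
This section fixes our conventions. Section \ref{Sec2-1} deals with currents, and Section \ref{Sec2-2} with the pairs $(\psi,f)$.

From now on, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$. Put $d^c=\frac{i}{2\pi}(\db-\partial)$, so that $\ddc\log|h|$ is the divisor of a holomorphic function $h$. We abbreviate plurisubharmonic to psh.

\subsection{Currents}\label{Sec2-1}
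Let $q=n-p$. The comass of a real $(q,q)$-covector $\alpha$ is the supremum of $|\alpha(\xi)|$, where $\xi$ runs over the $\omega$-unit orienting vectors of complex $q$-planes. These vectors span the real $(q,q)$-vectors, so the comass is a norm. For a real $(p,p)$-current $T$ of order zero, set
\begin{align}
\M(T)=\sup\{\langle T,\alpha\rangle : \alpha \text{ has comass}\leq1\text{ everywhere}\}.
\end{align}
The mass is weakly lower semicontinuous. If $T$ is strongly positive, then $\M(T)=\int T\wedge\omega^q/q!$. We also set
\begin{align}
\dist(T,T')=\sup\{\langle T-T',\alpha\rangle:\|\alpha\|_{C^1}\leq1\}.
\end{align}
On sets of bounded mass, this distance defines the weak topology.

Let $m$ be a smooth radial probability density supported in the unit disc. For $s>0$, put $\mu_s(z)=\prod_j s^{-2}m(z_j/s)$ on $\C^n$.

\begin{lem}\label{LemSmooth}
Let $E$ be a closed real $(p,p)$-current of finite mass on a ball of $\C^n$. On any smaller ball, and for small $s$,
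\begin{align}
E*\mu_s-E=\ddc H_sE.
\end{align}
Here $H_sE$ is real and is supported within distance $ns$ of $\supp E$. The masses of $H_sE$, $\partial H_sE$ and $\db H_sE$ are at most $Cs$ times the mass of $E$.
\end{lem}
\begin{proof}
Let $\iota_j,\overline\iota_j$ be the contractions with $\partial/\partial z_j$, $\partial/\partial\overline z_j$. Since $\partial E=\db E=0$, Cartan's formula gives
\begin{align*}
\partial(\iota_j\overline\iota_jE)=\overline\iota_j\frac{\partial E}{\partial z_j},\qquad
\db(\iota_j\overline\iota_jE)=-\iota_j\frac{\partial E}{\partial\overline z_j},\qquad
\partial\db(\iota_j\overline\iota_jE)=-\frac{\partial^2E}{\partial z_j\partial\overline z_j}.
\end{align*}
As $m$ is radial, $s^{-2}m(\cdot/s)-\delta_0$ is the Laplacian of a function $\gamma_s$ supported in the disc of radius $s$. The $L^1$-norms of $\gamma_s$ and $\nabla\gamma_s$ are $O(s)$. Convolving a constant multiple of $\iota_j\overline\iota_jE$ with $\gamma_s$ in the variable $z_j$ proves the assertion for smoothing in that variable. Now smooth in the $n$ variables successively.
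\end{proof}

\subsection{Potentials with a floor}\label{Sec2-2}
\begin{defn}
A \emph{floored potential} is a pair $(\psi,f)$ of real functions on $X$ such that:
\begin{enumerate}
\item $f$ is smooth and $\omega+\ddc f>0$;
\item $\psi$ is continuous and $\omega$-psh, and $\sigma:=\psi-f\geq0$;
\item $\omega+\ddc\psi=0$ on $\{\sigma>0\}$.
\end{enumerate}
\end{defn}
On $\{\sigma>0\}$, the function $-\sigma$ is smooth and strictly psh.

Let $B_r\subset\C^n$ be the open ball of radius $r$. A \emph{chart} is an identification of an open subset of $X$ with $B_{11}$, together with a smooth function $\rho$ on it such that $\ddc\rho=\omega$.

In Sections \ref{Sec3}--\ref{Sec5}, a floored potential and a chart are fixed. For $t>0$ and $r\leq10$, set
\begin{align}
&\Omega(t,r)=B_r\cap\{\sigma>t\}, && A(t,r)=\overline B_r\cap\{\sigma\geq t\}.
\end{align}
These sets may be empty. The function $-\log(\sigma-t)-\log(r^2-|z|^2)$ shows that $\Omega(t,r)$ is Stein. Taking a regular sublevel set, we see that each compact subset of $\Omega(t,r)$ has a Stein neighborhood $\Omega'\Subset\Omega(t,r)$ of finite homotopy type.

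\begin{defn}
Let $A=A(t,r)$. A nonzero polynomial is \emph{$A$-admissible} if it has no zero on $A$. A current or an algebraic cycle is $A$-admissible if its support lies in the zero set of such a polynomial.
\end{defn}
Algebraic cycles have real coefficients and are identified with their currents of integration. The $A$-admissible currents of a given bidegree form a vector space.

\section{A local form of the Hodge conjecture}\label{Sec3}
Here we describe the odd cohomology of $A(t,r)$ by algebraic cycles. Section \ref{Sec3-1} establishes rational approximation, Section \ref{Sec3-2} constructs the cycles, and Section \ref{Sec3-3} solves the $\ddc$-equation with a support condition.

\subsection{Rational approximation}\label{Sec3-1}
\begin{lem}\label{LemHor}
Let $0<t_0<t_1$ and $r_1<r_0\leq10$. For $k\geq1$, let $s_k\in\OO(\Omega(t_0,r_0))$ satisfy $|s_k|\leq Ce^{k(\psi+\rho)}$. There are $h_k\in\OO(B_{r_0})$ and a smooth function $0\leq\lambda\leq1$, equal to $0$ near $\{\sigma\leq t_0\}$ and to $1$ on $\{\sigma\geq t_1\}$, such that for large $k$,
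\begin{align}
|h_k-\lambda s_k|\leq e^{k(f+\rho+t_1)}\quad\text{on }\overline B_{r_1}.
\end{align}
Given $x\in B_{r_0}$ with $\sigma(x)<t_1$, we may also require that $h_k(x)=0$.
\end{lem}
\begin{proof}
Choose $\max(t_0,\sigma(x))<t'<t''<t_1$. Let $\lambda$ be a function of $\sigma$ which is $0$ for $\sigma\leq t'$ and $1$ for $\sigma\geq t''$. The form $\db(\lambda s_k)$ vanishes near $x$ and is bounded by $Ce^{k(f+\rho+t'')}$.

Since $f+\rho$ is strictly psh, H\"ormander's theorem \cite[Chapter VIII]{D12} gives a solution of $\db u_k=\db(\lambda s_k)$ with
\begin{align*}
\int_{B_{r_0}}|u_k|^2|z-x|^{-2n}e^{-2k(f+\rho)}\leq Ce^{2kt''}.
\end{align*}
In particular $u_k(x)=0$. If no $x$ is given, omit the terms involving it.

On balls $\beta$ of a fixed small radius, the value of $|u_k|$ at the center is at most $C(\|u_k\|_{L^2(\beta)}+\sup_\beta|\db u_k|)$. Choose the radius so that $f+\rho$ varies by less than $(t_1-t'')/2$ on $\beta$. Then $h_k=\lambda s_k-u_k$ is as required.
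\end{proof}

\begin{prop}\label{PropRat}
Let $0<t_0<t$, $r<r_0\leq10$, and $A=A(t,r)$.
\begin{enumerate}
\item Every $F\in\OO(\Omega(t_0,r_0))$ is a uniform limit on $A$ of quotients of polynomials with $A$-admissible denominators.
\item If $x\in B_r$ and $\sigma(x)<t$, there is a polynomial $h$ with $h(x)=0$ and $|h|>1$ on $A$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $t_0<t'<t$ and $r<r'<r_0$, and a Stein neighborhood $\Omega'\Subset\Omega(t_0,r_0)$ of $A(t',r')$ of finite homotopy type. Every class in $H^1(\Omega',\C)$ contains a closed holomorphic form. So there are pluriharmonic functions $u_1,\ldots,u_l$ on $\Omega'$ such that the classes $[d^cu_i]$ form a basis of $H^1(\Omega',\Z)$.

The function $\psi+\rho$ is pluriharmonic on $\Omega'$. For suitable $a_{ki}\in[0,1]$, the form $d^c(k(\psi+\rho)+\sum a_{ki}u_i)$ has integral periods. Thus $k(\psi+\rho)+\sum a_{ki}u_i=\log|s_k|$ with $s_k\in\OO(\Omega')$, and $|s_k|$ is uniformly comparable to $e^{k(\psi+\rho)}$ on $A(t',r')$.

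Apply Lemma \ref{LemHor} on $\Omega(t',r')$ to $s_k$ and to $Fs_k$, with $t_1<t$ close to $t$. We get $h_k,h'_k\in\OO(B_{r'})$ such that $h_k/s_k\to1$ and $h'_k/s_k\to F$ uniformly on $A$. In case (2), we also have $h_k(x)=0$. Approximating these functions by polynomials on $\overline B_r$ gives (1). Adjusting the constant term and rescaling gives (2).
\end{proof}

The next lemma makes any algebraic hypersurface admissible by a small change of local coordinates.

\begin{lem}\label{LemPhi}
Let $A=A(t,r)$ with $r<10$, and let $x\in B_r$ with $\sigma(x)<t$. Every sufficiently small ball $b$ centered at $x$ has the following property. Given a finite set $\mathcal P$ of nonzero polynomials, there are polynomial maps $\Phi:\C^n\to\C^n$, arbitrarily $C^1$-close to the identity on the double of $b$, such that:
\begin{enumerate}
\item $P\circ\Phi$ is $A$-admissible for all $P\in\mathcal P$;
\item $\Phi$ agrees with the identity to first order at $x$, and along $\{P=0\}$ for each $A$-admissible $P\in\mathcal P$.
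\end{enumerate}
\end{lem}
\begin{proof}
Take $h$ as in Proposition \ref{PropRat}(2), and $b$ such that $|h|\leq1/2$ on the triple of $b$. Let $g$ be the product of the $A$-admissible elements of $\mathcal P$. Choose $e\in\C^n$ at which none of the leading homogeneous parts of the elements of $\mathcal P$ vanishes. Put
\begin{align*}
\Phi(z)=z+g(z)^2h(z)^l\,e,\qquad l\geq2.
\end{align*}
Property (2) is clear. As $l\to\infty$, the map $\Phi$ tends to the identity on the triple of $b$, while $|g^2h^l|\to\infty$ uniformly on $A$. This gives (1) for large $l$.
\end{proof}

\subsection{Linking classes of algebraic cycles}\label{Sec3-2}
Let $E$ be a closed current of degree $2p>0$ on a ball $B$, vanishing on an open set $\Omega\subset B$. Write $E=dR$ on $B$. The class
\begin{align}
\ell(E)=[R|_\Omega]\in H^{2p-1}(\Omega,\R)
\end{align}
does not depend on $R$. We call it the \emph{linking class} of $E$. Under the isomorphism $H^{2p-1}(\Omega)\simeq H^{2p}(B,\Omega)$, it corresponds, up to sign, to the class of $E$ with supports.

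\begin{thm}\label{ThmLocal}
Let $1\leq p\leq n$, $0<t_0<t$, $r<r_0\leq10$, and $A=A(t,r)$. For every $c\in H^{2p-1}(\Omega(t_0,r_0),\R)$, there is an $A$-admissible algebraic cycle $Z$ of codimension $p$ in $\C^n$ such that $\ell(Z)=c$ near $A$.
\end{thm}
\begin{proof}
Take $\Omega'$ as in the proof of Proposition \ref{PropRat}. Let $\kappa\in H^{2p-1}(\mathrm{GL}_\infty(\C),\Q)$ be the component of degree $2p-1$ of the odd Chern character. The Chern character identifies $K^{-1}(\Omega')\otimes\R$ with $H^{\mathrm{odd}}(\Omega',\R)$. Hence $c|_{\Omega'}$ is a real linear combination of classes $F^*\kappa$, where $F:\Omega'\to\mathrm{GL}_N(\C)$ is continuous. By the Oka-Grauert principle \cite{G57}, we may take $F$ holomorphic.

By Proposition \ref{PropRat}(1), $F$ is homotopic near $A$ to $P/Q$, where $P$ is a polynomial matrix and the polynomials $Q$, $\det P$ are $A$-admissible. The class $F^*\kappa$ is additive under products of matrices. So it suffices to treat $P^*\kappa$, for a polynomial matrix $P$ with $A$-admissible determinant.

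Let $Y=\{\det P=0\}$. Up to sign, the image of $P^*\kappa$ in $H^{2p}(\C^n,\C^n\setminus Y;\Q)$ is the component of degree $2p$ of the Chern character with supports of the complex $P:\OO^N\to\OO^N$.

We now use the following result \cite[Chapters I and II]{BFM}, \cite[Sections 18.1 and 19.2]{F98}. If a bounded complex of algebraic vector bundles on a smooth variety is exact off a closed algebraic subset $Y$, then its topological Chern character with supports in $Y$ is the class of a rational algebraic cycle on $Y$. The part of codimension $p$ of this cycle has linking class $\pm P^*\kappa$.
\end{proof}

\subsection{The $\ddc$-equation with supports}\label{Sec3-3}
The next statement rests on Aeppli's computation of the cohomology of Stein manifolds \cite{A65}. We include the argument.

\begin{prop}\label{PropAeppli}
Let $p\geq2$, $0<t<t'$ and $r\leq10$. Let $E$ be a smooth closed real $(p,p)$-form on $B_r$ which vanishes on $\Omega(t,r)$ and has zero linking class there. Then $E=\ddc\Gamma$, where $\Gamma$ is a smooth real form on $B_r$ supported in $\{\sigma\leq t'\}$.

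If a sequence of such forms $E_j$ tends to $0$ in $C^\infty(B_r)$, we can choose $\Gamma_j\to0$ in $C^\infty(B_r)$.
\end{prop}
\begin{proof}
Put $\Omega=\Omega(t,r)$. Let $F^p$ be the complex of smooth forms on $\Omega$ of holomorphic degree at least $p$. The quotient of the de Rham complex by $F^p$ computes the hypercohomology of the holomorphic de Rham complex truncated to degrees less than $p$. Since $\Omega$ is Stein, this vanishes in degrees at least $p$, and in particular in degree $2p-2$. Therefore $H^j(F^p)\to H^j(\Omega,\C)$ is surjective for $j=2p-2$ and injective for $j=2p-1$.

Write $E=\ddc\alpha$ on $B_r$, with $\alpha$ a smooth real $(p-1,p-1)$-form. On $\Omega$, the form $d^c\alpha$ is exact, and so is $\partial\alpha$. By injectivity, $\partial\alpha=d\beta$ with $\beta\in F^p$. Then $\alpha-\beta-\overline\beta$ is closed. By surjectivity, it is exact modulo $F^p$. Taking the component of type $(p-1,p-1)$ and then the real part, we get
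\begin{align}\label{EqAeppli}
\alpha|_\Omega=\partial u+\overline{\partial u}
\end{align}
for a smooth $(p-2,p-1)$-form $u$ on $\Omega$.

Let $\lambda$ be a smooth function of $\sigma$ which is $0$ near $\{\sigma\leq t\}$ and $1$ on $\{\sigma\geq t'\}$. Then $\Gamma=\alpha-\partial(\lambda u)-\overline{\partial(\lambda u)}$ is a solution.

The pairs $(\alpha,u)$ satisfying \eqref{EqAeppli} form a Fr\'echet space. So do the forms $E$, because the periods of $\ell(E)$ are integrals of $E$ over compact chains. We have shown that $(\alpha,u)\mapsto\ddc\alpha$ is onto. The last assertion follows from the open mapping theorem.
\end{proof}

\section{Moving a current onto a hypersurface}\label{Sec4}
Throughout this section, $2\leq p\leq n-1$ and $q=n-p$, so that $q+1\leq n-1$. We fix a closed real $(p,p)$-current $T$ of order zero on $X$, supported in $\{\sigma=0\}$.

In Section \ref{Sec4-1}, we approximate $T$ by cycles, with no bound on the mass. Section \ref{Sec4-2} proves an averaging inequality, which gives the sharp bound in Section \ref{Sec4-3}. In Section \ref{Sec4-4}, we glue the approximation to $T$.

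\subsection{Density of admissible cycles}\label{Sec4-1}
\begin{prop}\label{PropDense}
Let $t>0$. If a real test $(q,q)$-form $\phi$ on $B_8$ annihilates all $A(t,9)$-admissible algebraic cycles of codimension $p$, then $\langle T,\phi\rangle=0$.
\end{prop}
\begin{proof}
We first show that $\ddc\phi=0$ on $\{\sigma<t\}$. Let $x\in B_8$ lie in this set, and let $V$ be an affine $(q+1)$-plane through $x$. Apply Lemma \ref{LemPhi} to the equation of a hyperplane containing $V$. The irreducible component $V'$ of $\Phi^{-1}(V)$ through $x$ is $A(t,9)$-admissible, and it is smooth at $x$ with tangent plane $V$.

By the Poincar\'e-Lelong formula, $\int_{V'}\log|u|\,\ddc\phi=0$ for every polynomial $u$ which is not identically zero on $V'$. Replace $u$ by $c_0+c_1\delta u$ and average over $(c_0,c_1)$ in the unit sphere of $\C^2$. We get $\int_{V'}\log(1+\delta^2|u|^2)\,\ddc\phi=0$. Dividing by $\delta^2$ and letting $\delta\to0$ gives $\int_{V'}|u|^2\ddc\phi=0$.

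By polarization and the Stone-Weierstrass theorem, the measure $\ddc\phi|_{V'}$ is zero. Thus $\ddc\phi(x)$ vanishes on every complex $(q+1)$-plane, so it is zero.

By Theorem \ref{ThmLocal}, there is an $A(t/4,19/2)$-admissible cycle $Z$ with $\ell(T-Z)=0$ near that set. For small $s$, the form $(T-Z)*\mu_s$ vanishes on $\Omega(t/2,9)$ and has zero linking class there. By Proposition \ref{PropAeppli}, it equals $\ddc\Gamma$ with $\Gamma$ supported in $\{\sigma\leq 2t/3\}$. It therefore annihilates $\phi$.

Small translates of $Z$ are $A(t,9)$-admissible, so $Z*\mu_s$ annihilates $\phi$ as well. Hence $\langle T*\mu_s,\phi\rangle=0$, and we let $s\to0$.
\end{proof}

\subsection{An averaging inequality}\label{Sec4-2}
Fix a smooth function $0\leq\zeta\leq1$ on $\C^n$ such that $\{\zeta>0\}=B_7$ and $\zeta=1$ on $B_6$.

For a ball $b\subset B_8$, let $\mathscr S(b)$ be the space of real $(p,p)$-currents of order zero whose support is compact in $b$ and lies in some algebraic hypersurface. No admissibility is required here. Consider a linear form $\Lambda$ on $\mathscr S(b)$ such that
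\begin{align}\label{EqLambda}
&|\Lambda(E)|\leq\M(\zeta E), && |\Lambda(\ddc\Gamma)|\leq C\,\M(\Gamma).
\end{align}
In the second condition, $\Gamma$ is any real $(p-1,p-1)$-current of order zero, with compact support in $b$ contained in an algebraic hypersurface, such that $\ddc\Gamma$ has order zero.

\begin{thm}\label{ThmAverage}
Let $Z$ be an algebraic cycle of codimension $p$, let $\chi\in C_c^\infty(b)$, and let $\mu$ be a smooth probability density with compact support in $\C^n$. Denote by $Z_v$ the translate of $Z$ by $v$. Then $v\mapsto\Lambda(\chi Z_v)$ is continuous, and
\begin{align}
\left|\int\Lambda(\chi Z_v)\mu(v)\,dv\right|\leq\M\big(\zeta\chi\,(Z*\mu)\big).
\end{align}
\end{thm}

On the right-hand side, the mass is taken after averaging. The inequality thus detects cancellation between different translates.

\begin{proof}
We divide the proof into four steps. A holomorphic map is called Nash if its graph lies in an algebraic set of the same dimension.

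\textbf{Step 1}. Moving a disc.

Let $D\subset\C^q$ be a ball of radius $r\leq1$. Let $F_0,F_1$ be Nash maps from the double of $D$ into a fixed compact subset of $b$. Assume that $|dF_0|\leq C$ and $|F_1-F_0|\leq\delta r$. Let $a\in C_c^\infty(D)$ satisfy $|\nabla^ja|\leq Cr^{-j}$ for $j\leq2$. We claim that for small $\delta$,
\begin{align}\label{EqMove}
|\Lambda(F_{1*}a)-\Lambda(F_{0*}a)|\leq C'\delta^{1/2}r^{2q}.
\end{align}

Put $s=\delta r$ and $l=\delta^{1/2}r$. On $D\times\{|w|<2l\}$, set
\begin{align*}
F(z,w)=F_0(z)+\frac ws\big(F_1(z)-F_0(z)\big).
\end{align*}
By the Cauchy estimates, $dF$ is bounded. The image of $F$ lies in $b$, and in an algebraic set of dimension at most $q+1\leq n-1$.

Let $\theta$ be a cutoff function supported in $\{|w|<2\}$ and equal to $1$ on the unit disc. Put $\gamma(w)=\theta(w/l)\log|1-s/w|$. Then
\begin{align*}
\|\gamma\|_{L^1}\leq Csl,\qquad\|\nabla\gamma\|_{L^1}\leq Cs\log(l/s),
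\end{align*}
and $\ddc\gamma-[w=s]+[w=0]$ has mass at most $Cs/l$. Therefore $\ddc(a\gamma)$ differs from $a[w=s]-a[w=0]$ by a current of mass at most
\begin{align*}
Cr^{2q}\left(\frac sl+\frac sr\log\frac ls+\frac{sl}{r^2}\right)\leq C\delta^{1/2}r^{2q}.
\end{align*}
Applying \eqref{EqLambda} with $\Gamma=F_*(a\gamma)$ gives \eqref{EqMove}.

\textbf{Step 2}. Averaging parallel planes.

Let $L\subset\C^n$ be a complex linear $q$-plane with Euclidean unit orienting vector $\xi_L$, and let $a\in C_c^\infty(b)$. By \eqref{EqMove}, $\Lambda(a[L+v])$ is continuous in $v$. Put
\begin{align}
I(a,L)=\int_{L^\perp}\Lambda(a[L+v])\,dv.
\end{align}
By \eqref{EqLambda},
\begin{align}\label{EqI}
|I(a,L)|\leq\int\zeta\,|a|\,|\xi_L|_\omega\,dx.
\end{align}

Let $V\supset L$ be a linear $(q+1)$-plane, and let $v'\in V^\perp$. Denote by $\nu$ the Lebesgue measure on $V+v'$. We claim that
\begin{align}\label{EqPencil}
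\int_{V\cap L^\perp}\Lambda(a[L+v+v'])\,dv=\Lambda(a\,\xi_L\,\nu).
\end{align}
Let $w$ be a unitary coordinate on $V\cap L^\perp$. Let $\gamma$ be a $\Z[i]$-periodic function on $\C$ such that $\ddc\gamma$ is the sum of the Dirac masses at the lattice points minus the Lebesgue measure. Set $\Gamma_s=a\,s^2\gamma(w/s)[V+v']$. Then $\M(\Gamma_s)=O(s^2)$. Up to a current of mass $O(s)$,
\begin{align*}
\ddc\Gamma_s=s^2\sum_{v\in s\Z[i]}a[L+v+v']-a\,\xi_L\,\nu.
\end{align*}
Since $V\neq\C^n$, we may apply \eqref{EqLambda}. Letting $s\to0$ gives \eqref{EqPencil}.

Integrating \eqref{EqPencil} in $v'$, we find that $I(a,L)$ is a linear function of $\xi_L$ as long as $L$ stays in a fixed $(q+1)$-plane.

\textbf{Step 3}. Constructing a form.

For $v_1,\ldots,v_q\in\C^n$, put
\begin{align*}
Q(v_1,\ldots,v_q)=|v_1\wedge\cdots\wedge v_q|^2\,I\big(a,\mathrm{span}(v_1,\ldots,v_q)\big),
\end{align*}
with $Q=0$ for dependent vectors. Fix all variables but one. By Step 2, the resulting function is a Hermitian form on every complex $2$-plane. In particular it satisfies the parallelogram law, so its polarization is additive by the Jordan-von Neumann argument \cite{JvN}. It is therefore a Hermitian form on $\C^n$.

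It follows that $Q(v)=\widetilde Q(v,\overline v)$, where $\widetilde Q$ is multilinear in $2q$ vectors. For a $q\times q$ matrix $g$, we have $Q(vg)=|\det g|^2Q(v)$. This polynomial identity remains true when the conjugate variables are treated as independent. Hence $\widetilde Q$ is alternating in each group of $q$ variables. So $I(a,L)$ is a linear function of $\xi_L$ on the whole Grassmannian.

Choose a basis of the real $(q,q)$-vectors consisting of vectors $\xi_L$, and apply \eqref{EqI} to each of them. We obtain a bounded measurable $(q,q)$-form $\alpha$ on $b$ such that
\begin{align}\label{EqAlpha}
I(a,L)=\int a\,\alpha(\xi_L)\,dx\quad\text{for all }a,L.
\end{align}
Using \eqref{EqI} for a countable dense set of planes, we see that the comass of $\alpha$ is at most $\zeta$ almost everywhere.

\textbf{Step 4}. Flattening the cycle.

It remains to prove, for $E=Z$, that $\Lambda(\chi E_v)$ is continuous in $v$ and that
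\begin{align}\label{EqAvg}
\int\Lambda(\chi E_v)\mu(v)\,dv=\langle\chi\,(E*\mu),\alpha\rangle.
\end{align}
Suppose first that $E=a[L+v_0]$, with $a$ smooth and compactly supported. Translation along $L$ is continuous in mass, so the integral over $v\in L$ commutes with $\Lambda$. Integrating next over $L^\perp$ and using \eqref{EqAlpha}, we get \eqref{EqAvg}.

Only a compact part of $Z$ contributes to \eqref{EqAvg}, and both assertions are preserved by limits in mass. After removing a small neighborhood of the singular locus and using a partition of unity, we may assume that $E=F_*a$. Here $F$ is a Nash embedding of a ball of $\C^q$, and $a$ is smooth with compact support.

Split $a$ into $O(r^{-2q})$ functions $a_i$ at scale $r$, as in Step 1. Let $F_i$ be the affine Taylor approximation of $F$ at the center of the $i$-th piece, so that $|F-F_i|\leq Cr^2$ there. Put $E^r=\sum F_{i*}a_i$.

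Apply \eqref{EqMove}, with $\delta=Cr$, to the maps $F+v$, $F_i+v$ and the function $a_i\cdot\chi\circ(F_i+v)$, whenever this function is nonzero. Replacing $\chi\circ(F_i+v)$ by $\chi\circ(F+v)$ costs a mass $O(r^{2q+2})$ per piece. Summing over $i$, we get
\begin{align*}
|\Lambda(\chi E_v)-\Lambda(\chi E^r_v)|\leq Cr^{1/2},
\end{align*}
uniformly in $v$. Also $E^r*\mu\to E*\mu$ uniformly as $r\to0$. Both assertions hold for $E^r$, so they hold for $E$.
\end{proof}

\subsection{Approximation with control of the mass}\label{Sec4-3}
\begin{thm}\label{ThmMass}
Let $t>0$ and $A=A(t,8)$. There are $A$-admissible closed real $(p,p)$-currents $S_j$ of order zero on $B_8$ such that $S_j\to T$ weakly on $B_7$ and $\M(\zeta S_j)\leq\M(\zeta T)$.
\end{thm}
\begin{proof}
We may assume that $\M(\zeta T)=1$. Let $\mathscr S$ be the space of $A$-admissible real $(p,p)$-currents of order zero on $B_8$, and let $\mathscr Z$ be the subspace of closed currents. The weak topology on $B_7$ is metrizable on $\{\M(\zeta\,\cdot)\leq1\}$. So if the theorem fails, the Hahn-Banach theorem gives a real test form $\phi$ on $B_7$ such that
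\begin{align}\label{EqSep}
&\langle T,\phi\rangle>1, && |\langle S,\phi\rangle|\leq\M(\zeta S)\quad\text{for }S\in\mathscr Z.
\end{align}
Extend $\phi|_{\mathscr Z}$ to a linear form $\Lambda_0$ on $\mathscr S$ with $|\Lambda_0(S)|\leq\M(\zeta S)$.

Let $b\subset B_8$ be a ball as in Lemma \ref{LemPhi}. Consider the directed set of pairs $i=(\mathcal P,\delta)$, where $\mathcal P$ is a finite set of nonzero polynomials and $\delta>0$ is small. For each $i$, choose a map $\Phi_i$ as in the lemma which is $\delta$-close to the identity. Choose an ultrafilter containing the tails of this directed set. For $E\in\mathscr S(b)$, put
\begin{align*}
\Lambda(E)=\lim_i\Lambda_0(\Phi_i^*E),
\end{align*}
where the limit is along the ultrafilter and the pullback is by the biholomorphism $\Phi_i|_b$. This is well defined, because $\Phi_i^*E\in\mathscr S$ for large $i$, and $\M(\zeta\Phi_i^*E)\to\M(\zeta E)$.

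If $\Gamma$ is as in \eqref{EqLambda}, then $\ddc\Phi_i^*\Gamma\in\mathscr Z$ for large $i$, so that $\Lambda(\ddc\Gamma)=\langle\Gamma,\ddc\phi\rangle$. Thus $\Lambda$ satisfies \eqref{EqLambda}. If $E$ is $A$-admissible, then $\Phi_i^*E=E$ for large $i$, by Lemma \ref{LemPhi}(2). In this case $\Lambda(E)=\Lambda_0(E)$.

Take $s$ so small that $A-v\subset A(t/2,9)$ for $v\in\supp\mu_s$. Let $Z$ be an $A(t/2,9)$-admissible cycle. The translates $Z_v$, for $v\in\supp\mu_s$, lie in $\mathscr Z$. Their supports meet $\overline B_7$ in a fixed compact subset of $B_8\cap\{\sigma<t\}$. Cover this subset by finitely many balls $b$ as above, and take a subordinate partition of unity. Applying Theorem \ref{ThmAverage} in each ball and adding, we obtain
\begin{align}\label{EqZ}
|\langle Z*\mu_s,\phi\rangle|=\left|\int\Lambda_0(Z_v)\mu_s(v)\,dv\right|\leq\M\big(\zeta(Z*\mu_s)\big).
\end{align}

A continuous linear form on the continuous forms on $\overline B_7$, composed with convolution by $\mu_s$, is a test form on $B_8$. So by Proposition \ref{PropDense} and the Hahn-Banach theorem, $T*\mu_s$ is a uniform limit on $\overline B_7$ of forms $Z*\mu_s$. Hence \eqref{EqZ} holds with $T$ in place of $Z$.

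Since $\zeta$ and $\omega$ are continuous, $\limsup_{s\to0}\M(\zeta(T*\mu_s))\leq\M(\zeta T)=1$. This contradicts \eqref{EqSep}.
\end{proof}

\subsection{Gluing}\label{Sec4-4}
\begin{thm}\label{ThmMove}
Let $\e,\eta>0$. There are an $A(\e,5)$-admissible polynomial $g$ and a closed real $(p,p)$-current $T'$ on $X$, cohomologous to $T$, such that
\begin{align}
\begin{aligned}
&\supp T'\subset\{\sigma\leq2\e\}, &\qquad& \supp T'\cap B_1\subset\{g=0\},\\
&\M(T')\leq\M(T)+\eta, && \dist(T,T')\leq\eta.
\end{aligned}
\end{align}
\end{thm}
\begin{proof}
Take $S_j$ from Theorem \ref{ThmMass}, with $t=\e/4$. We first correct the linking classes.

Let $H$ be the image of $H^{2p-1}(\Omega(\e/4,7),\R)$ in $H^{2p-1}(\Omega(\e/2,6),\R)$. It is finite dimensional, since the restriction factors through a domain of finite homotopy type. A closed $(2q+1)$-form with compact support in $\Omega(\e/2,6)$ can be written $d\beta$, with $\beta$ compactly supported in $B_6$. Its pairing with $\ell(S_j-T)$ is $\pm\langle S_j-T,\beta\rangle$, which tends to $0$. By Poincar\'e duality, $\ell(S_j-T)\to0$ in $H$.

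By Theorem \ref{ThmLocal}, $H$ has a basis of linking classes of $A(\e/2,6)$-admissible cycles. Subtract from $S_j$ a combination of these cycles with coefficients tending to $0$. We may then assume that $S_j$ is $A(\e/2,6)$-admissible and that $\ell(S_j-T)=0$ on $\Omega(\e/2,6)$. We still have $S_j\to T$ and $\limsup\M(\zeta S_j)\leq\M(\zeta T)$.

Let $\theta\in C_c^\infty(B_2)$ satisfy $0\leq\theta\leq1$ and $\theta=1$ near $\overline B_1$. Lower semicontinuity of $\M((\zeta-\theta)\,\cdot)$ gives
\begin{align}\label{EqTheta}
\limsup\M(\theta S_j)\leq\M(\theta T).
\end{align}

Fix a small $s$. The forms $(S_j-T)*\mu_s$ tend to $0$ in $C^\infty(B_5)$. They vanish on $\Omega(\e,5)$ and have zero linking class there. By Proposition \ref{PropAeppli}, they equal $\ddc\Gamma_j$, where $\Gamma_j\to0$ smoothly and $\supp\Gamma_j\subset\{\sigma\leq2\e\}$.

With the notation of Lemma \ref{LemSmooth}, set $\Theta_j=H_sT+\Gamma_j-H_sS_j$ on $B_3$. This current is supported in $\{\sigma\leq2\e\}$, and $\ddc\Theta_j=S_j-T$. Put
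\begin{align*}
T'=T+\ddc(\theta\Theta_j)=(1-\theta)T+\theta S_j+R_j.
\end{align*}
The remainder $R_j$ consists of products of derivatives of $\theta$ with $\Theta_j$, $\partial\Theta_j$ and $\db\Theta_j$. By Lemma \ref{LemSmooth}, $\limsup_j\M(R_j)\leq Cs$, with $C$ independent of $s$.

Choose $s$ small and then $j$ large. By \eqref{EqTheta} and the weak convergence $\theta S_j\to\theta T$, both estimates hold. On $B_1$ we have $T'=S_j$, which provides $g$.
\end{proof}

\section{Lowering the floor}\label{Sec5}
We now construct a floored potential with a lower floor, whose contact set contains the support of the current $T'$ of Theorem \ref{ThmMove}. The result is stated in Section \ref{Sec5-1} and proved in Section \ref{Sec5-2}.

\subsection{The main result of this section}\label{Sec5-1}
\begin{thm}\label{ThmFloor}
Let $\chi\in C_c^\infty(B_1)$ be nonnegative, and assume that
\begin{align}\label{EqChi}
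\omega+\ddc\big(f-(n+1)\chi\big)>0.
\end{align}
Let $\e>0$, and let $g$ be an $A(\e,5)$-admissible polynomial. Put $f'=f-\chi+6\e$. There is a floored potential $(\psi',f')$ such that:
\begin{enumerate}
\item $\psi'\leq\psi+7\e$ on $X$;
\item $\psi'\geq\psi-\e$ on $\{\sigma>7\e\}$;
\item $\psi'=f'$ on $\{\sigma\leq2\e\}\setminus B_1$ and on $\{g=0\}\cap B_1$.
\end{enumerate}
\end{thm}
Note that condition \eqref{EqChi} does not involve $\psi$, $\e$ or $g$.

\subsection{Proof of Theorem \ref{ThmFloor}}\label{Sec5-2}
Below, $k$ is a large integer. Constants are independent of $k$, and $o(1)$ denotes a quantity tending to $0$ uniformly as $k\to\infty$.

\textbf{Step 1}. A local model.

Apply Theorem \ref{ThmLocal}, with $p=1$, to the class of $d^c(\psi+\rho)$. We get $A(\e,5)$-admissible polynomials $g_i$, real numbers $c_i$, and a holomorphic function $F$ near $A(\e,5)$, such that
\begin{align*}
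\psi+\rho=\re F+\sum c_i\log|g_i|\quad\text{near }A(\e,5).
\end{align*}
We include $g$ among the $g_i$, with coefficient $0$. Write $kc_i=m_{ki}+b_{ki}$, with $m_{ki}\in\Z$ and $1\leq b_{ki}<2$. Put
\begin{align*}
&s_k=e^{kF}\prod g_i^{m_{ki}}, && D_k=\prod|g_i|^{b_{ki}}.
\end{align*}
Then $|s_k|D_k=e^{k(\psi+\rho)}$. Uniformly in $k$, the functions $D_k$ are bounded and Lipschitz on $\overline B_5$, and bounded away from $0$ on $A(\e,5)$.

Apply Lemma \ref{LemHor} with $(t_0,t_1,r_0,r_1)=(\e,2\e,5,4)$. We obtain $h_k\in\OO(B_5)$ such that
\begin{align}\label{Eqhk}
|h_k|\leq Ce^{k(f+\rho+\max(\sigma,2\e))}\quad\text{on }B_4.
\end{align}
On $\Omega(5\e/2,4)$, the function $u_k=k^{-1}\log(h_k/s_k)$ is holomorphic, and
\begin{align}\label{Equk}
k|u_k|\leq Ce^{-k(\sigma-2\e)}.
\end{align}

Let $\theta\in C_c^\infty(B_3)$ be real and equal to $1$ near $\overline B_2$. On the open set $N=B_2\cup\{\sigma>3\e\}$ of $X$, define
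\begin{align}
\widetilde\psi=\begin{cases}k^{-1}\log(|h_k|D_k)-\rho&\text{on }B_2,\\ \psi+\theta\re u_k&\text{on }\{\sigma>3\e\}.\end{cases}
\end{align}
The two formulas agree on the overlap. By \eqref{Eqhk} and \eqref{Equk},
\begin{align}\label{EqTilde}
\begin{aligned}
&\widetilde\psi\leq f+\max(\sigma,2\e)+o(1)&&\text{on }N,\\
&\widetilde\psi=\psi+o(1)&&\text{on }\{\sigma>3\e\}.
\end{aligned}
\end{align}
Wherever $\widetilde\psi$ is finite, it is smooth, and $\omega+\ddc\widetilde\psi=o(1)$ by the Cauchy estimates.

Put $\widetilde\sigma=\widetilde\psi-f+\chi$, and set
\begin{align*}
&W=\{x\in N:\widetilde\sigma>4\e\}, && W'=\{x\in N:\widetilde\sigma\geq5\e\}.
\end{align*}
By \eqref{EqTilde}, $W$ lies in the compact subset $\supp\chi\cup\{\sigma\geq7\e/2\}$ of $N$. By \eqref{EqChi} and convexity, $-\widetilde\sigma$ is strictly psh on $W$. Hence $W$ is Stein, with exhaustion $-\log(\widetilde\sigma-4\e)$. Also $W'$ is compact in $W$.

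\textbf{Step 2}. A correction on $W$.

The form $u_k\db\theta$, extended by zero, is smooth and $\db$-closed on $W$. The weight $-2k(\widetilde\sigma+n\chi)$ has $\ddc$ equal to
\begin{align*}
2k\big(\omega+\ddc(f-(n+1)\chi)+o(1)\big).
\end{align*}
By \eqref{EqChi}, this exceeds any given multiple of $\omega$ for large $k$, so it absorbs the Ricci curvature. H\"ormander's theorem on the Stein K\"ahler manifold $(W,\omega)$ \cite[Chapter VIII]{D12} gives a smooth solution of $\db w=u_k\db\theta$ with
\begin{align*}
\int_W|w|^2e^{2k(\widetilde\sigma+n\chi)}\leq C\int_W|u_k\db\theta|^2e^{2k(\widetilde\sigma+n\chi)}\leq Ce^{4k\e}.
\end{align*}
The last inequality follows from \eqref{Equk}, since $\chi=0$ and $k\widetilde\sigma=k\sigma+O(1)$ on $W\cap\supp\db\theta$. As $\widetilde\sigma>4\e$ on $W$, we get
\begin{align}\label{EqL2}
\int_W|w|^2e^{2kn\chi}\leq Ce^{-4k\e}.
\end{align}

The function $w$ is holomorphic on $W\cap B_2$, and $w-\theta u_k$ is holomorphic on $W\cap\{\sigma>3\e\}$. Therefore
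\begin{align}\label{EqFlat}
\omega+\ddc(\widetilde\psi-\re w)=0\quad\text{on }W.
\end{align}

\textbf{Step 3}. We have $w=o(1)$ on $W'$.

Let $x\in W'$. Suppose first that $\sigma(x)\geq4.5\,\e$. A ball of fixed radius about $x$ lies in $\{\sigma>4.2\,\e\}\subset W$. The mean value inequality for $w-\theta u_k$, together with \eqref{Equk} and \eqref{EqL2}, gives $w(x)=o(1)$.

Suppose now that $\sigma(x)<4.5\,\e$. By \eqref{EqTilde}, $\chi(x)>0$, so $x\in B_1$. Fix $r<1/4$, independent of $x$ and $k$, such that each of $f+\rho$, $\sigma$ and $n\chi$ varies by at most $\e/10$ on $B(x,2r)$.

By \eqref{Eqhk} and the Cauchy estimates, the Lipschitz constant of $|h_k|D_k$ on $B(x,r)$ is at most $Ce^{k((f+\rho)(x)+4.7\e)}$. Since $x\in W'$, the value of $|h_k|D_k$ at $x$ is at least $e^{k((f+\rho-\chi)(x)+5\e)}$. So on the ball
\begin{align*}
\beta=B\big(x,re^{-k\chi(x)}\big),
\end{align*}
the function $|h_k|D_k$ is at least half its value at $x$. It follows that $\widetilde\sigma\geq4.8\,\e-o(1)$ on $\beta$, so that $\beta\subset W\cap B_2$. By the mean value inequality and \eqref{EqL2},
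\begin{align*}
|w(x)|^2\leq Ce^{2kn\chi(x)}\int_\beta|w|^2\leq Ce^{k\e/5}\int_\beta|w|^2e^{2kn\chi}\leq Ce^{-3k\e}.
\end{align*}

\textbf{Step 4}. The new potential.

Set
\begin{align}
\psi'=\begin{cases}\max(\widetilde\psi-\re w,f')&\text{on }W',\\ f'&\text{on }X\setminus W'.\end{cases}
\end{align}
By Step 3, $\widetilde\psi-\re w-f'=\widetilde\sigma-6\e+o(1)$ on $W'$. This is negative on $\partial W'$, so $\psi'=f'$ near $\partial W'$. Since $\omega+\ddc f'>0$, it follows from \eqref{EqFlat} that $(\psi',f')$ is a floored potential.

Property (1) follows from \eqref{EqTilde} and $f'\leq\psi+6\e$. Property (2) follows from \eqref{EqTilde}, since $\{\sigma>7\e\}\subset W'$.

At a point of $N\cap\{\sigma\leq2\e\}$ outside $B_1$, we have $\widetilde\sigma\leq2\e+o(1)$. On $\{g=0\}\cap B_1$, we have $D_k=0$, so $\widetilde\sigma=-\infty$. Thus neither set in (3) meets $W'$. This proves (3). \qed

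\section{Proof of the main results}\label{Sec6}
In Section \ref{Sec6-1}, we apply Theorems \ref{ThmMove} and \ref{ThmFloor} alternately and obtain Theorem \ref{ThmB}. Theorem \ref{ThmA} and Corollary \ref{CorC} are deduced in Sections \ref{Sec6-2} and \ref{Sec6-3}.

\subsection{The iteration}\label{Sec6-1}
\begin{thm}\label{ThmMain}
Let $\mathcal T$ be a finite, possibly empty, family of closed real currents of order zero on $X$, each of some bidegree $(p,p)$ with $2\leq p\leq n-1$. Let $\eta>0$. There is an $\omega$-psh function $\psi\not\equiv-\infty$, with $e^\psi$ continuous, such that $K=\{\psi=-\infty\}$ has the following properties.
\begin{enumerate}
\item The current $\omega+\ddc\psi$ is supported on $K$.
\item Each $T\in\mathcal T$ is cohomologous to a closed real current $T'$ of the same bidegree, supported on $K$, with $\M(T')\leq\M(T)+\eta$ and $\dist(T,T')\leq\eta$.
\end{enumerate}
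\end{thm}
\begin{proof}
Theorem \ref{ThmMove} applies to finitely many currents at once, since we can multiply the polynomials $g$. We therefore write the proof for one current $T$. If $\mathcal T$ is empty, take $g=1$ throughout.

\textbf{Step 1}. The initial data.

Apply Theorem \ref{ThmMove} to the floored potential $(0,0)$, with error $\eta/2$. The resulting current $T_0$ vanishes near some point $x_0$. Choose a local potential $\rho_0$ of $\omega$ with a strict minimum $\rho_0(x_0)=0$. For small $c>0$, let $\psi_0=\max(c-\rho_0,0)$ near $x_0$ and $\psi_0=0$ elsewhere, as in \cite[Proposition 2.1]{T26}. Put $f_0=0$.

Then $(\psi_0,f_0)$ is a floored potential, $\sigma_0(x_0)=c$, and $T_0$ is supported in $\{\sigma_0=0\}$.

Choose $m$ charts whose balls $B_1$ cover $X$, and a subordinate partition of unity $\chi_0,\ldots,\chi_{m-1}$. Fix $\delta>0$ such that
\begin{align}\label{EqDelta}
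\omega-\delta\sum a_i\,\ddc\chi_i>0\quad\text{for all }a_i\in[0,n+1].
\end{align}
Choose $\e_j>0$ such that the numbers $e_j=7\sum_{i\geq j}\e_i$ satisfy $e_0<c$.

\textbf{Step 2}. The induction.

Suppose that $(\psi_j,f_j)$ and $T_j$ have been constructed, with $T_j$ supported in $\{\sigma_j=0\}$. Let $i$ be the residue of $j$ modulo $m$. In the $i$-th chart, apply Theorem \ref{ThmMove} with $\e=\e_j$ and error $2^{-j-2}\eta$. This gives $T_{j+1}$ and $g$. Then apply Theorem \ref{ThmFloor} with the same $\e$ and $g$, and with $\chi=\delta\chi_i$. This gives $(\psi_{j+1},f_{j+1})$.

Condition \eqref{EqChi} holds at every step. Indeed, since $\sum\chi_i=1$, the function $f_j$ differs from $-\delta(\chi_0+\cdots+\chi_{i-1})$ by a constant, and we can use \eqref{EqDelta}.

By Theorem \ref{ThmFloor}(3), $T_{j+1}$ is supported in $\{\sigma_{j+1}=0\}$, so the induction continues. We also have
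\begin{align}\label{EqDown}
f_j\leq-\delta\lfloor j/m\rfloor+e_0.
\end{align}

\textbf{Step 3}. The limit.

By Theorem \ref{ThmFloor}(1), the $\omega$-psh functions $\psi_j+e_j$ decrease. Let $\psi$ be their limit. Put $V_j=\{\sigma_j>e_j\}$. By Theorem \ref{ThmFloor}(2), on $V_j$ we have
\begin{align*}
&\psi_{j+1}\geq\psi_j-\e_j, && \sigma_{j+1}\geq\sigma_j-7\e_j>e_{j+1}.
\end{align*}
So the open sets $V_j$ increase, and the functions $\psi_i$ converge uniformly on each of them. On $V=\bigcup V_j$, which contains $x_0$, the limit $\psi$ is finite and satisfies $\omega+\ddc\psi=0$.

On the compact set $X\setminus V$, we have $\psi_j\leq f_j+e_j$, so $\psi=-\infty$ by \eqref{EqDown}. Thus $K=X\setminus V$. The function $e^\psi$ is smooth on $V$, and it is continuous at the points of $K$ by upper semicontinuity.

The currents $T_j$ have mass at most $\M(T)+\eta$ and form a Cauchy sequence for $\dist$. Their limit $T'$ satisfies both estimates. It has the de Rham class of $T$, and hence its Bott-Chern class, by the $\partial\db$-lemma. Finally, $T_i$ vanishes on $V_j$ for $i\geq j$. So $T'$ is supported on $K$.
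\end{proof}

\subsection{Proof of Theorem \ref{ThmA}}\label{Sec6-2}
Choose K\"ahler forms $\omega_1,\ldots,\omega_l\leq\omega$ whose classes span $H^{1,1}_{\BC}(X,\R)$. Let $\mathcal T$ consist of smooth representatives of bases of the spaces $H^{p,p}_{\BC}(X,\R)$, for $2\leq p\leq n-1$. Apply Theorem \ref{ThmMain} to each $(\omega_i,\mathcal T)$. We get functions $\psi_i$ with polar sets $K_i$.

The average $\psi$ of the $\psi_i$ is $\omega$-psh, $e^\psi$ is continuous, and the polar set of $\psi$ is $K=\bigcup K_i$. On $X\setminus K$, the function $-\psi$ is a smooth strictly psh exhaustion. This proves (1).

The currents $\omega_i+\ddc\psi_i$ give (2) for $p=1$. The currents $T'$ give it for $2\leq p\leq n-1$. The set $K$ is nonempty, since it supports a K\"ahler class, so a Dirac mass on $K$ gives (2) for $p=n$. \qed

\subsection{Proof of Corollary \ref{CorC}}\label{Sec6-3}
(1) The unit ball of the norm dual to the comass is the convex hull of the vectors $\pm\xi$ of Section \ref{Sec2-1}. A measurable choice of decompositions gives $T'=T^+-T^-$, with $T^\pm$ strongly positive and $\M(T')=\M(T^+)+\M(T^-)$. Pairing with the closed form $\omega^q/q!$ gives $\M(T^+)-\M(T^-)=\M(T)$. Hence $2\M(T^-)\leq\eta$.

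(2) Apply Theorem \ref{ThmA} with $\omega$ the first Chern form of $L$, and fix $x_0\notin K$. The metric $|\cdot|e^{-k\psi/2}$ on $L^k$ has curvature at least $k\omega/2$. For large $k$, the Ohsawa-Takegoshi theorem gives a section $s$ such that
\begin{align*}
&|s(x_0)|=e^{k\psi(x_0)/2}, && \int_X|s|^2e^{-k\psi}\leq C.
\end{align*}
Given $N'$, we have $\psi\leq-2N'$ on a neighborhood of $K$. The mean value inequality on balls of a fixed small radius then gives $|s|\leq C'e^{k(1-N')}$ on $K$. Take $N'>N+1-\psi(x_0)/2$, and divide $s$ by $\max_X|s|$.

(3) Apply Theorem \ref{ThmA} to each component of positive dimension of each $X_g$. This gives compact pluripolar sets $K'_g\subset X_g$. The sets $K_g=\bigcup_{h\in G}hK'_{h^{-1}gh}$ have the required properties. \qed

\begin{thebibliography}{LMMQ26}

\bibitem[Ae65]{A65} A. Aeppli, \emph{On the cohomology structure of Stein manifolds}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965, 58--70.

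\bibitem[BH17]{BH17} F. Babaee and J. Huh, \emph{A tropical approach to a generalized Hodge conjecture for positive currents}, Duke Math. J. \textbf{166} (2017), 2749--2813.

\bibitem[BFM75]{BFM} P. Baum, W. Fulton and R. MacPherson, \emph{Riemann-Roch for singular varieties}, Publ. Math. IH\'ES \textbf{45} (1975), 101--145.

\bibitem[BSW23]{BSW} J.-M. Bismut, S. Shen and Z. Wei, \emph{Coherent sheaves, superconnections, and Riemann-Roch-Grothendieck}, Progress in Mathematics 347, Birkh\"auser, 2023.

\bibitem[Del74]{De74} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[Dem82]{D82} J.-P. Demailly, \emph{Courants positifs extr\'emaux et conjecture de Hodge}, Invent. Math. \textbf{69} (1982), 347--374.

\bibitem[Dem12]{D12} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[DS95]{DS95} J. Duval and N. Sibony, \emph{Polynomial convexity, rational convexity, and currents}, Duke Math. J. \textbf{79} (1995), 487--513.

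\bibitem[Fu98]{F98} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Gra57]{G57} H. Grauert, \emph{Holomorphe Funktionen mit Werten in komplexen Lieschen Gruppen}, Math. Ann. \textbf{133} (1957), 450--472.

\bibitem[Gro69]{Gr69} A. Grothendieck, \emph{Hodge's general conjecture is false for trivial reasons}, Topology \textbf{8} (1969), 299--303.

\bibitem[Gu99]{Gu99} V. Guedj, \emph{Approximation of currents on complex manifolds}, Math. Ann. \textbf{313} (1999), 437--474.

\bibitem[JvN35]{JvN} P. Jordan and J. von Neumann, \emph{On inner products in linear, metric spaces}, Ann. of Math. \textbf{36} (1935), 719--723.

\bibitem[LMMQ26]{LMMQ} B. Liu, X. Ma, G. Marinescu and X. Qin, \emph{Strong transcendental holomorphic Morse inequality on compact K\"ahler manifolds}, arXiv:2612.11167.

\bibitem[Mc21]{Mc21} N. McCleerey, \emph{Plurisupported currents on compact K\"ahler manifolds}, arXiv:2106.12017.

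\bibitem[To26]{T26} V. Tosatti, \emph{Transcendental Morse inequality on K\"ahler manifolds}, arXiv:2608.30153.

\bibitem[Vo02]{V02} C. Voisin, \emph{A counterexample to the Hodge conjecture extended to K\"ahler varieties}, Int. Math. Res. Not. (2002), no. 20, 1057--1075.

\bibitem[We82]{We82} J. Wermer, \emph{Polynomially convex hulls and analyticity}, Ark. Mat. \textbf{20} (1982), 129--135.

\bibitem[WN19]{WN19} D. Witt Nystr\"om, \emph{Duality between the pseudoeffective and the movable cone on a projective manifold}, with an appendix by S. Boucksom, J. Amer. Math. Soc. \textbf{32} (2019), 675--689.

\bibitem[Xu25]{X25} G. Xu, \emph{Equivariant Chern character for coherent sheaves and Riemann-Roch-Grothendieck}, arXiv:2505.20594.

\bibitem[Zu77]{Z77} S. Zucker, \emph{The Hodge conjecture for cubic fourfolds}, Compositio Math. \textbf{34} (1977), 199--209.

\end{thebibliography}

\end{document}
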